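\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathds{1}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\renewcommand{\d}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{False discovery rate control by the Newman--Keuls procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Newman--Keuls procedure is a classical step-down method for comparing all pairs of $k$ normal means. It fails to control the familywise error rate, but it has long been conjectured to control the false discovery rate (FDR) at its nominal level $\alpha$. We approach this conjecture through the self-consistency argument behind the e-BH procedure, attaching e-values to classes of equal means. We prove the conjecture for every $\alpha\le 1/4$ once $k$ is large, in a model that covers all balanced one-way layouts. When the variance is known, we also prove it for every $k$ at all levels below an absolute constant. Both results hold for all configurations of the means. The conjecture is true without any restriction on $k$ or $\alpha$ if no three means coincide. In the remaining cases, which include moderate $k$ at conventional levels, we show that the FDR is at most $4\alpha$. This last bound needs only exchangeable errors, and an example shows that the bound $\alpha$ can fail without normality.
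\end{abstract}

\section{Introduction}

We study the false discovery rate (FDR) of the multiple range procedure of \citet{N39} and \citet{K52}, abbreviated NK. This procedure is one of the oldest methods for deciding which of several treatments differ, and it is still offered by standard statistical packages. Our tool is the argument used by \citet{WR22} to establish the validity of the e-BH procedure.

Let $Y_i=\mu_i+\sigma Z_i$ for $i=1,\dots,k$, where the $Z_i$ are independent standard normal variables. An independent estimate $S$ of $\sigma$ is available, with $\nu S^2/\sigma^2\sim\chi^2_\nu$. The case $\nu=\infty$ means $S=\sigma$. A balanced one-way layout with $r\ge2$ replicates has $\nu=k(r-1)$. By scaling we take $\sigma=1$. Write $W_n$ for the range of $Z_1,\dots,Z_n$, and define the critical values $c_2<c_3<\cdots$ by
\[
T_n(c):=\p(W_n>cS),\qquad T_n(c_n)=\alpha .
\]
Order the observations as $Y_{(1)}<\dots<Y_{(k)}$. The \emph{stretch} from rank $a$ to rank $b>a$ is \emph{significant} if $Y_{(b)}-Y_{(a)}>c_{b-a+1}S$. The NK procedure \emph{separates} two observations, declaring their means different, if every stretch containing both is significant. In particular, the separated pairs are \emph{closed outward}: if ranks $a<b$ are separated, then so are ranks $a'\le a$ and $b'\ge b$.

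The relation $\mu_i=\mu_j$ partitions the indices into \emph{classes}. Let $R$ be the number of separated pairs, and $V_G$ the number of separated pairs inside the class $G$. As in \citet{BH95}, we set $\FDP=\sum_G V_G/R$, with $0/0=0$, and $\FDR=\E[\FDP]$.

The NK procedure fell out of favour because its familywise error rate can be far above $\alpha$ \citep{HT87}. The textbook of \citet{O00} presents it, without proof, as a method that controls the FDR. \citet{S07} proved FDR control for a nonparametric extension when the classes are well separated and their test statistics are independent. She also gave extensive simulation evidence for the original procedure without separation. This is the closest earlier work, and it leaves the following conjecture:
\begin{quote}
the NK procedure satisfies $\FDR\le\alpha$ for every $\mu\in\R^k$.
\end{quote}
We know of no earlier bound on its FDR that holds for all $\mu$ and does not grow with $k$.

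Other work on the FDR in pairwise comparisons concerns different procedures. \citet{WJT99} applied the Benjamini--Hochberg (BH) procedure to the pairwise p-values, while \citet{Y08} and \citet{FL22} developed modifications with guarantees under dependence. Under general Gaussian dependence, BH can exceed its level \citep{D26,L26}, although its FDR is $O(\alpha\log(1/\alpha))$ \citep{W26}. None of these results covers the NK procedure.

\subsection*{Summary of the results}

Our main result, Theorem~\ref{th:main}, proves the conjecture in two regimes:
\begin{enumerate}[(i)]
\item for each $\alpha\le1/4$ and all sufficiently large $k$, provided $\nu\ge(\log k)^4$;
\item for all $k$ and all $\alpha$ below an absolute constant, provided $\nu=\infty$.
\end{enumerate}
The conclusion is the exact inequality $\FDR\le\alpha$, with no error term and no separation of the means. For known variance and $\alpha\le1/4$, only finitely many values of $k$ are left.

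Two further results hold for all $k$, $\nu$ and $\alpha$. Theorem~\ref{th:four} gives $\FDR\le4\alpha$. Theorem~\ref{th:pairs} proves the conjecture when no three means are equal, and settles it for $k\le4$.

We do not prove the conjecture in full. The constants in Theorem~\ref{th:main} are not explicit, so for a given design such as $k=10$ and $\alpha=0.05$ our general guarantee is that of Theorem~\ref{th:four}. The longer proofs are collected in Appendix~\ref{app}.

\section{Why is the conjecture delicate?}

Three features of the problem shape the argument.
\begin{enumerate}
\item \textbf{Errors are not rare.} With known variance and $k/2$ widely spaced pairs of equal means, the probability of a false discovery approaches $1-(1-\alpha)^{k/2}$. The FDR can be small only because false discoveries come with true ones.
\item \textbf{Pairs are the wrong unit.} The procedure may separate the two lowest observations with a p-value near $\alpha$ while making only $k-1$ discoveries among $k(k-1)/2$ hypotheses. Its discoveries therefore need not be among those of BH.
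\item \textbf{There is little slack.} The FDR equals $\alpha$ when all means agree. If all but two agree, the large class would spend the entire level $\alpha$ if tested alone, and the other pair can add about $\alpha/k$. We need estimates accurate to order $1/k$, uniformly in the position of that pair.
\end{enumerate}
The next example shows that a proof must use the shape of the error distribution.

\begin{example}\label{ex}
Take $k=6$, $S=1$ and $\mu=(0,0,0,0,1/2,1/2)$, with iid errors from the following law. With probability $1-\alpha$, an error is uniform on $(0,\alpha)$. Otherwise it is an outlier of absolute value $1+U/10$, where $U$ is uniform on $(0,1)$, and the outlier is negative exactly when $3/4<U<5/6$. Define $c_n$ by $T_n(c_n)=\alpha$ under this law.

As $\alpha\downarrow0$, two or more outliers occur with probability $O(\alpha^2)$. Hence $c_n=1+(1-1/n)/10+O(\alpha)$. Up to events of probability $O(\alpha^2)$, a single outlier has the following effects.
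\begin{center}
\begin{tabular}{llcc}
class of the outlier & value of $U$ & probability & FDP\\ \hline
first & $U>5/6$ & $2\alpha/3$ & $3/3$\\
first & $3/4<U<5/6$ & $\alpha/3$ & $3/5$\\
second & $U>1/2$, $U\notin(3/4,5/6)$ & $5\alpha/6$ & $1/5$
\end{tabular}
\end{center}
In the first row, the outlier is separated only from its own class. In the other rows, it is separated from all five observations. No other pair is separated. Thus $\FDR\ge(31/30)\alpha-O(\alpha^2)$, which exceeds $\alpha$ at small levels.
\end{example}

\section{Recap: self-consistency and e-values}

An e-value is a nonnegative statistic whose null expectation is at most one. Suppose that $k$ hypotheses have e-values $E_1,\dots,E_k$, and that a procedure with $R$ discoveries rejects hypothesis $i$ only if $E_i\ge k/(\alpha R)$. This property is called self-consistency, after \citet{BR08}. \citet{WR22} observed that each false discovery then contributes at most $\alpha E_i/k$ to the FDP, so that
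\begin{equation}\label{eq:ebh}
\FDP\le\frac{\alpha}{k}\sum_{i\text{ null}}E_i .
\end{equation}
Taking expectations removes every question about dependence. It is enough that the null expectations sum to at most $k$, in which case the $E_i$ are called compound e-values \citep{IWR24}.

We will derive an inequality of the form \eqref{eq:ebh} for the NK procedure. Its sum will run over the $k$ treatments, and the members of a class will share one value.

\section{E-values for classes of equal means}

Fix a class $G$ of size $n\ge2$. Let $x_1<\dots<x_n$ be its ordered errors $Z_i$, $i\in G$, and put $W_G=x_n-x_1$. Let $A_G$ be the largest $a\in\{0,\dots,n-1\}$ such that
\[
x_{n+1-j}-x_1>c_{n+1-j}S\qquad\text{for all }1\le j\le a .
\]
Define $B_G$ in the same way with $x_n-x_j$ on the left, and put $M_G=\max(A_G,B_G)$. Note that $M_G\ge1$ exactly when $W_G>c_nS$. On that event, define
\[
N_G=\max\{N\le k:W_G>c_NS\},\qquad F_G=\frac{M_G}{M_G+k-N_G}.
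\]
Set $F_G=0$ off that event, and also for a class of size one. None of these variables involves $\mu$ or the other classes. We write $M_n$ for $M_G$ when $G=\{1,\dots,n\}$.

The following deterministic lemma plays the role of self-consistency. A false discovery either has a very large range or forces many other discoveries.

\begin{lemma}\label{lem:sc}
Suppose $V_G>0$. Let $N$ be the number of observations between the lowest and highest members of $G$, including these two. Then
\[
W_G>c_NS,\qquad R\ge1+k-N,\qquad V_G/R\le F_G .
\]
\end{lemma}

\begin{proof}
By outward closure, the lowest and highest members of $G$ are separated. Hence $W_G>c_NS$ and $N\le N_G$.

Let $A\ge1$ be the number of members separated from the lowest one, and $B\ge1$ the number separated from the highest one. These are the top $A$ and the bottom $B$ members. A stretch joining two members contains all members between them, and the critical values increase. Thus $A\le A_G$ and $B\le B_G$.

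Every separated pair in $G$ joins one of the bottom $B$ members to one of the top $A$, so $V_G\le AB$. An observation below the whole class is separated from the top $A$ members. An observation above it is separated from the bottom $B$. Therefore $R\ge V_G+(k-N)\min(A,B)\ge1+k-N$, and
\[
\frac{V_G}{R}\le\frac{AB}{AB+(k-N)\min(A,B)}=\frac{\max(A,B)}{\max(A,B)+k-N}\le F_G.\qedhere
\]
\end{proof}

For $i\in G$, put $E_i=kF_G/(\alpha|G|)$. Lemma~\ref{lem:sc} gives $\FDP\le(\alpha/k)\sum_{i=1}^kE_i$, as in \eqref{eq:ebh}. Let $h(n)=\E[F_G]$ for a class of size $n$; this number also depends on $k$, $\nu$ and $\alpha$. Then
\begin{equation}\label{eq:sum}
\FDR\le\sum_G h(|G|).
\end{equation}
The positions of the classes have disappeared from the problem. It remains to show that the $E_i$ are compound e-values, that is, that the right side of \eqref{eq:sum} is at most $\alpha$. Since $h(n)\le\alpha$, this is immediate if at most one class has two or more members.

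\section{The FDR guarantee of the Newman--Keuls procedure}

\begin{theorem}\label{th:main}
There are a constant $\alpha_0>0$ and a function $k_0$ on $(0,1/4]$, bounded on $[a,1/4]$ for each $a>0$, such that
\[
\sup_{\mu\in\R^k}\FDR=\alpha
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $\alpha\le1/4$, $k\ge k_0(\alpha)$ and $\nu\ge(\log k)^4$;
\item $\alpha\le\alpha_0$, $k\ge2$ and $\nu=\infty$.
\end{enumerate}
\end{theorem}

The supremum is attained when all means are equal. The condition on $\nu$ in (i) holds for every balanced one-way layout once $k$ is large. We prove Theorem~\ref{th:main} in Section~\ref{sec:theory}.

A cruder bound follows directly from Lemma~\ref{lem:sc}. It uses one consequence of exchangeability. A random subset of size $n$ of $N$ errors contains both extremes with probability $n(n-1)/(N(N-1))$, so
\begin{equation}\label{eq:exch}
T_n(c)\ge\frac{n(n-1)}{N(N-1)}\,T_N(c),\qquad 2\le n\le N .
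\end{equation}

\begin{theorem}\label{th:four}
For all $k\ge2$, $\nu$, $\alpha$ and $\mu$,
\[
\FDR\le4\alpha\,\frac{k-1}{k+2}.
\]
The same holds without normality if the errors are exchangeable given $S$, ties have probability zero, and the critical values are nondecreasing with $T_n(c_n)\le\alpha$.
\end{theorem}

\begin{proof}
Call a class \emph{active} if $F_G>0$, and let $X$ be the sum of $|G|-1$ over active classes. Then $\E[X]\le\alpha(k-1)$. Suppose some class is active, let $N^*$ be the largest $N_G$ among such classes, and put $d=1+k-N^*$. Since $1\le M_G\le|G|-1$ for an active class, Lemma~\ref{lem:sc} gives, for $D=\lceil k/2\rceil$,
\[
\FDP\le\min\Big(1,\frac Xd\Big)\le\frac XD+\frac{(D-d)_+}{D}.
\]
The number $(D-d)_+$ counts the integers $N$ with $k-D+2\le N\le N^*$. Each of them satisfies $W_k>c_NS$. Therefore, whether or not a class is active,
\[
\FDP\le\frac XD+\frac1D\sum_{N=k-D+2}^k\id_{\{W_k>c_NS\}} .
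\]
By \eqref{eq:exch}, $T_k(c_N)\le\alpha k(k-1)/(N(N-1))$. Taking expectations and telescoping yields $\FDR\le\alpha k(k-1)/(D(k-D+1))$. Finally, $D(k-D+1)\ge k(k+2)/4$.
\end{proof}

\subsection{Remarks on the guarantee}

\begin{enumerate}
\item Lemma~\ref{lem:sc} holds for every realization of the errors and the means. Both theorems therefore remain true if each class receives a random common shift, even one chosen after the errors are seen, as long as there are no ties.
\item The lemma uses only two facts: the discoveries are closed outward, and each discovered pair spans a significant stretch. The upper bounds thus extend to the NK procedure preceded by an $F$-test, or run with larger critical values.
\item The variables $E_i$ depend on the unknown classes. They serve only in the proof, and the procedure itself is unchanged.
\end{enumerate}

\section{Theoretical analysis}\label{sec:theory}

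\subsection{Two technical lemmas}

We need two properties of the normal range. Its tail probability grows faster than linearly in the sample size, and a range that is only just significant usually has $M_n=1$. The first lemma quantifies both at small levels, uniformly in the sample size.

\begin{lemma}\label{lem:small}
Let $\nu=\infty$. There is a function $\eta=\eta(\alpha)$, tending to zero as $\alpha\downarrow0$, such that for small $\alpha$ and all $2\le n\le N$,
\[
T_n(c_N)\le\alpha\prod_{j=n+1}^N\Big(1-\frac{2(1-\eta)}{j}\Big),\qquad \p(M_n\ge2)\le\eta\alpha .
\]
If also $N\le2n$, then $\p(M_n\ge2,\ W_n\le c_N)\le\eta\alpha(N-n)/N$.
\end{lemma}

Call a sequence of parameters $(k,\alpha,\nu)$ with $k\to\infty$ \emph{regular} if one of the following holds:
\begin{enumerate}[(A)]
\item $\alpha$ converges to a limit in $(0,1/4]$, and $\nu\ge(\log k)^4$;
\item $\alpha\to0$ and $\nu=\infty$.
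\end{enumerate}

\begin{lemma}\label{lem:large}
Let the integers $2\le n\le N\le k$ vary along a regular sequence.
\begin{enumerate}[(i)]
\item If $N\to\infty$, then $T_n(c_N)=O(\alpha(n/N)^{3/2})$.
\item If $N\to\infty$ and $n/N\to\theta\in(0,1]$, then $\limsup T_n(c_N)/\alpha\le\theta^{1.22}$.
\item If $n\to\infty$, then $\E[M_n]=o(\alpha n)$.
\item If $n/k\to1$, then eventually $\alpha-T_n(c_{n+v})\ge1.21\,\alpha v/k$ for all $0\le v\le k-n$.
\item If $n/k\to1$ and $n<k$, then $\p(M_n\ge2,\ W_n\le c_kS)=o(\alpha(k-n)/k)$.
\end{enumerate}
\end{lemma}

We combine these estimates with two bounds on $h(n)$ for $n\ge2$. Splitting according to whether $N_G\ge J$ gives
\begin{equation}\label{eq:split}
h(n)\le T_n(c_J)+\frac{\E[M_n]}{k-J+1},\qquad n\le J\le k .
\end{equation}
For the second bound, put $m=k-n$ and define weights $w_0,\dots,w_m$ by their partial sums,
\[
w_0+\dots+w_u=\frac1{m+1-u},\qquad 0\le u\le m .
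\]
The weights are positive and sum to one. If $M_G=1$ or $N_G=k$, then $F_G=1/(1+k-N_G)=w_0+\dots+w_{N_G-n}$. Hence
\begin{equation}\label{eq:weights}
h(n)\le\sum_{v=0}^mw_vT_n(c_{n+v})+\p(M_n\ge2,\ W_n\le c_kS).
\end{equation}

\subsection{FDR with many means}

We allow a majority class to exceed its proportional share $\alpha n/k$ slightly. Any other class saves enough to cover the excess.

\begin{proposition}\label{prop:profile}
Along a regular sequence, the following inequalities eventually hold:
\[
h(n)\le\alpha\,\frac{n-3/4}{k}\quad\text{for all }1\le n\le\frac k2,\qquad
h(n)\le\alpha\,\frac{n+3/4}{k}\quad\text{for all }\frac k2<n<k .
\]
\end{proposition}

\begin{proof}
Otherwise there is a subsequence with sizes $n$ violating the relevant inequality. After passing to a further subsequence, one of four cases applies.

\emph{The size $n$ is constant.} Since $h(1)=0$, we have $n\ge2$. Use \eqref{eq:split} with $J=\lceil k^{5/6}\rceil$. Lemma~\ref{lem:large}(i) and $\E[M_n]\le\alpha(n-1)$ give $h(n)\le\alpha(n-1+o(1))/k$.

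\emph{We have $n\to\infty$ and $n/k\to0$.} Use \eqref{eq:split} with $J=\lceil k/2\rceil$. Parts (i) and (iii) of the lemma give $h(n)=o(\alpha n/k)$.

\emph{We have $n/k\to\theta\in(0,1)$.} Use \eqref{eq:split} with $J=\lceil\beta k\rceil$, where $\theta<\beta<1$. Parts (ii) and (iii) give $\limsup h(n)/\alpha\le(\theta/\beta)^{1.22}$. This is less than $\theta$ when $\beta$ is close to one.

\emph{We have $n/k\to1$.} The definition of the weights gives
\[
\sum_{v=0}^mv\,w_v=\sum_{j=1}^m\frac j{j+1}\ge\frac{5m}6-\frac{37}{60},
\]
because only the first four terms fall below $5/6$, and their deficits sum to $37/60$. By \eqref{eq:weights} and parts (iv) and (v),
\[
h(n)\le\alpha-\frac{1.21\,\alpha}{k}\Big(\frac{5m}6-\frac{37}{60}\Big)+o\Big(\frac{\alpha m}k\Big).
\]
Now $1.21\cdot5/6>1$ and $1.21\cdot37/60<3/4$. Thus eventually $h(n)\le\alpha-\alpha(m-3/4)/k=\alpha(n+3/4)/k$.

Each case contradicts the choice of $n$.
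\end{proof}

\subsection{FDR with a fixed number of means}

For $m=k-n$, put $\pi_v=n(n-1)/((n+v)(n+v-1))$. Telescoping gives
\begin{equation}\label{eq:tele}
\frac1{m+1}\sum_{v=0}^m\pi_v=\frac nk .
\end{equation}
This identity underlies both results of this subsection.

\begin{proposition}\label{prop:fixed}
Fix $k$ and $2\le n\le k-2$, and let $\nu=\infty$. Then $h(n)<\alpha n/k$ for all sufficiently small $\alpha$.
\end{proposition}

\begin{proof}
Since $\prod_{j=n+1}^{n+v}(1-2/j)=\pi_v$, Lemma~\ref{lem:small} and \eqref{eq:weights} give $\limsup_{\alpha\downarrow0}h(n)/\alpha\le\sum_vw_v\pi_v$. The partial sums of the weights satisfy
\[
\frac1{m+1-u}\le\frac{u+1}{m+1},
\]
with equality at $u=m$ and strict inequality for $0<u<m$. Here $m\ge2$, and $\pi_v$ is strictly decreasing. Summation by parts shows that $\sum_vw_v\pi_v$ is strictly less than the average in \eqref{eq:tele}.
\end{proof}

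\begin{proof}[Proof of Theorem~\ref{th:main}]
If all means are equal, then $\FDR=T_k(c_k)=\alpha$. Suppose the upper bound in the theorem is false. Then there is a sequence of examples with $\FDR>\alpha$ whose parameters either form a regular sequence, or have $k$ constant, $\nu=\infty$ and $\alpha\to0$. Each example has at least two classes of size at least two.

In the regular case, at most one class is larger than $k/2$, and at least one is not. Proposition~\ref{prop:profile} shows that the sum in \eqref{eq:sum} is eventually at most $\alpha$. If $k$ is constant, every class has size at most $k-2$, and Proposition~\ref{prop:fixed} gives the same conclusion. Both cases are contradictions.
\end{proof}

The bound \eqref{eq:sum} lets the other observations occupy the worst possible positions. Using their distribution instead gives a result with no restriction on the parameters.

\begin{theorem}\label{th:pairs}
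For all $k$, $\nu$, $\alpha$ and $\mu$, every class $G$ satisfies
\[
\E\left[\frac{\id_{\{V_G>0\}}}{R\vee1}\right]\le\alpha\,\frac{|G|}k .
\]
Consequently, $\FDR\le\alpha$ if no three means are equal, and $\FDR\le\alpha$ for every $\mu$ if $k\le4$.
\end{theorem}

\section{Conclusion}

Applied to classes of equal means, the e-BH argument shows the following about the NK procedure:
\begin{enumerate}
\item it controls the FDR at every level $\alpha\le1/4$ in all sufficiently large balanced layouts (Theorem~\ref{th:main});
\item with known variance, it controls the FDR for any number of means at all levels below an absolute constant (Theorem~\ref{th:main});
\item it controls the FDR whenever no three means coincide (Theorem~\ref{th:pairs});
\item for exchangeable errors its FDR never exceeds $4\alpha$, but it can exceed $\alpha$ (Theorem~\ref{th:four} and Example~\ref{ex}).
\end{enumerate}
For $k\ge5$, the conjecture remains open outside the two regimes of Theorem~\ref{th:main}. The most useful next step would be to treat moderate $k$ at conventional levels. The bound \eqref{eq:sum} involves only null distributions and can be evaluated numerically for a given design, although it need not be below $\alpha$ for small $k$. We have also not considered errors in the direction of a declared difference.

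\appendix

\section{Remaining proofs}\label{app}

Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. We use the elementary bound $\phi(y)/\bar\Phi(y)\le1+|y|$. We also use the theorem of \citet{P73} that marginals of log-concave functions are log-concave. Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

For $n\ge3$, let $x_1<\dots<x_n$ be the ordered values of $Z_1,\dots,Z_n$, and put
\[
Q_n(c)=\p(x_{n-1}-x_1\le cS<x_n-x_1).
\]
The variable $Z_n$ can carry the range across $cS$ only by being the maximum or the minimum. Exchangeability and symmetry therefore give
\begin{equation}\label{eq:pivot}
T_n(c)-T_{n-1}(c)=\frac2n\,Q_n(c).
\end{equation}

\subsection*{The limiting range}

Let $b=b_N>0$ solve $N\phi(b)=b$, so that $b^2\sim2\log N$. Since $\phi(b+y)\le\phi(b)e^{-by}$,
\begin{equation}\label{eq:tail}
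\bar\Phi(b+x/b)\le e^{-x}/N\qquad\text{for all }x\in\R .
\end{equation}
For fixed $x$, the ratio of the two sides tends to one. Suppose $N\to\infty$ and $n/N\to\theta\in(0,1]$. By the Poisson limit theorem for extremes \citep{LLR83}, the point sets
\[
\{e^{-b(Z_i-b)}:i\le n\}\qquad\text{and}\qquad\{e^{-b(-Z_i-b)}:i\le n\}
\]
converge to independent Poisson processes of rate $\theta$ on $[0,\infty)$.

Assume $\nu\ge(\log N)^4$. The Chernoff bound $\p(|S-1|>y)\le2e^{-\nu y^2/2}$ gives, for large $N$,
\begin{equation}\label{eq:S}
\p\big(|S-1|>(\log N)^{-5/4}\big)\le N^{-2}.
\end{equation}
In particular, $b^2(S-1)\to0$ in probability. For independent standard exponential variables $\Gamma$ and $\Gamma'$, define
\[
L(t)=\p(\Gamma\Gamma'<t)=1-\E[e^{-t/\Gamma}]=1-2\sqrt t\,K_1(2\sqrt t),\qquad tL'(t)=2tK_0(2\sqrt t),
\]
where $K_0$ and $K_1$ are modified Bessel functions. This is the limit law of the range found by \citet{G47}. If $c=2b-(\log t+o(1))/b$ and $s=\theta^2t$, the Poisson limit yields
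\begin{equation}\label{eq:limit}
T_n(c)\to L(s),\qquad Q_n(c)\to\E[(s/\Gamma)e^{-s/\Gamma}]=sL'(s).
\end{equation}

The variable $\log(\Gamma\Gamma')$ has a log-concave density, so $tL'(t)/L(t)$ is nonincreasing. The values $K_0(0.7)=0.6605\ldots$ and $K_1(0.7)=1.0502\ldots$ \citep{AS64} show that at $t=0.1225$ we have $0.264<L(t)<0.265$ and $tL'(t)>0.1618$. Therefore
\begin{equation}\label{eq:hazard}
tL'(t)\ge0.61\,L(t)\qquad\text{whenever }L(t)\le1/4 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Here $S=1$. Let $n\ge3$; the claims about $M_2$ are trivial. All estimates in this proof are uniform in $n$. For $w>0$, put
\[
I(w)=\int_\R e^{-u^2}\{\Phi(u+w/2)-\Phi(u-w/2)\}^{n-2}\d u .
\]
Write the two extremes as $u\pm w/2$. The density $g$ of $W_n$ is then proportional to $e^{-w^2/4}I(w)$. Moreover, for $0\le d<w/2$,
\begin{equation}\label{eq:gap}
\p(x_2-x_1>d,\ x_n-x_{n-1}>d\mid W_n=w)=I(w-2d)/I(w).
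\end{equation}
By Pr\'ekopa's theorem, $I$ is log-concave.

\emph{Step 1: $I$ grows slowly in the tail.} Let $b=b_n$. We claim that
\begin{equation}\label{eq:I}
I(2b)\ge\kappa/b,\qquad I(2b+x/b)\le(x+C)/b\quad\text{for }x\ge0 .
\end{equation}
For $|u|\le1/b$ and $w=2b$, the expression in braces is at least $1-2e/n$ by \eqref{eq:tail}. This proves the lower bound for $n\ge6$, and smaller $n$ are absorbed into $\kappa$.

For the upper bound, the expression in braces is at most $\Phi(w/2-|u|)$. Hence
\[
I(2b+x/b)\le\frac xb+2\int_{-\infty}^b\Phi(y)^{n-2}\d y .
\]
For $0\le y\le b$, we have $(n-2)\bar\Phi(y)\ge(n-2)\phi(y)/(1+b)\ge\kappa e^{b(b-y)/2}$. This part of the integral is thus $O(1/b)$. The part with $y<0$ is $O(2^{-n})$, and \eqref{eq:I} follows.

For $w=2b+x/b$ with $x>0$, concavity of $\log I$ now gives
\[
\frac{(\log I)'(w)}{w}\le\frac1{2x}\log\frac{x+C}{\kappa}.
\]
For each fixed $x$, \eqref{eq:limit} implies $\inf_{n\ge3}T_n(2b_n+x/b_n)>0$. On the other hand, $T_n(c_{n-1})\le3\alpha$ by \eqref{eq:exch}. Thus $b(c_{n-1}-2b)\to\infty$ as $\alpha\downarrow0$, and also $c_{n-1}\ge c_2\to\infty$. It follows that, for every fixed $D>0$,
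\begin{equation}\label{eq:slow}
(\log I)'(w)=o(w)\qquad\text{uniformly over }w\ge c_{n-1}-2D/c_{n-1}.
\end{equation}

\emph{Step 2: the overshoot is smaller than the end gaps.} Let $c\ge c_{n-1}$. For small $\alpha$, \eqref{eq:slow} gives $(\log g)'(w)\le-w/3$ on $[c,\infty)$. Hence
\begin{equation}\label{eq:over}
T_n(c+y)\le e^{-cy/3}\,T_n(c),\qquad y\ge0 .
\end{equation}
Applying \eqref{eq:gap} with $d=D/c$, and then \eqref{eq:slow}, gives
\begin{equation}\label{eq:single}
\p(x_{n-1}-x_1\le c,\ x_n-x_2\le c\mid W_n=w)=1-o(1),
\end{equation}
uniformly over $c\ge c_{n-1}$ and $c\le w\le c+D/c$. Together these imply $Q_n(c)\ge(1-o(1))(1-e^{-D/3})T_n(c)$. Since $D$ is arbitrary,
\begin{equation}\label{eq:Q}
Q_n(c)=(1-o(1))\,T_n(c)\qquad\text{uniformly over }c\ge c_{n-1}.
\end{equation}

\emph{Step 3: the three claims.} Apply \eqref{eq:pivot} and \eqref{eq:Q} at $c=c_N$ to each sample size $j=n+1,\dots,N$. This proves the product bound, including for $n=2$. By symmetry and \eqref{eq:Q},
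\[
\p(M_n\ge2)\le2\{T_n(c_{n-1})-Q_n(c_{n-1})\}=o(\alpha).
\]
If $N\le2n$, then \eqref{eq:exch} gives $T_n(c_N)\ge\alpha/5\ge T_n(c_{n-1})/15$. By \eqref{eq:over}, $c_N\le c_{n-1}+9/c_{n-1}$. So \eqref{eq:single}, with $c=c_{n-1}$ and $D=9$, shows that
\[
\p(M_n\ge2,\ W_n\le c_N)=o(1)\,\p(c_n<W_n\le c_N).
\]
The last probability is at most $2\alpha(N-n)/(N-1)$ by \eqref{eq:exch}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
In regime (B), Lemma~\ref{lem:small} gives
\[
T_n(c_N)\le\alpha\exp\Big(-2(1-\eta)\sum_{j=n+1}^N\frac1j\Big)\le\alpha\Big(\frac{n+1}{N+1}\Big)^{2(1-\eta)},
\]
which proves (i), (ii) and (iv). Part (iii) follows from $\E[M_n]\le\alpha+n\p(M_n\ge2)$. Part (v) is the last claim of that lemma.

Now consider regime (A), where factors of $\alpha$ can be absorbed into constants. Define $t_*$ by $L(t_*)=\lim\alpha$. By \eqref{eq:limit}, if $N\to\infty$ and $n/N\to\theta\in(0,1]$, then
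\begin{equation}\label{eq:cn}
c_n=2b_N-\frac{\log(t_*/\theta^2)+o(1)}{b_N}.
\end{equation}

(i) Put $b=b_N$ and $r=n/N$. By \eqref{eq:S} and \eqref{eq:cn}, we have $c_NS\ge2b-C/b$ outside an event of probability at most $N^{-2}\le r^{3/2}$. Let $\xi=b(x_n-b)$ and $\zeta=b(-x_1-b)$. Union bounds over single indices and over pairs of distinct indices, with \eqref{eq:tail}, give
\[
\p(\xi>x,\ \zeta>y)\le\min(1,re^{-x})\min(1,re^{-y}).
\]
If $\xi+\zeta>-C$, then $\xi>j$ and $\zeta>-C-j-1$ for some integer $j$. Use $\min(1,a)\le a$ on one factor and $\min(1,a)\le\sqrt a$ on the other, choosing according to the sign of $j$. The $j$-th event then has probability $O(r^{3/2}e^{-|j|/2})$. Summing over $j$ proves (i).

(ii) By \eqref{eq:limit} and \eqref{eq:cn}, $T_n(c_N)\to L(\theta^2t_*)$. Integrating \eqref{eq:hazard} gives $L(\theta^2t_*)\le\theta^{1.22}L(t_*)$.

(iii) Fix $\gamma\in(0,1/2)$ and let $a=\lceil\gamma n\rceil$. In probability, $(x_{n+1-a}-x_1)/b_n\to1$, whereas $c_{n+1-a}S/b_n\to2$. By symmetry, $\p(M_n\ge a)\to0$. Since $M_n\le n$ and $\gamma$ is arbitrary, (iii) follows.

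(iv) For any choice of $n<j\le N\le k$, we have $j/N\to1$. Hence $Q_j(c_N)\to t_*L'(t_*)\ge0.61\lim\alpha$. Eventually, therefore, $Q_j(c_N)\ge0.605\,\alpha$ for all such $j$ and $N$. By \eqref{eq:pivot},
\[
\alpha-T_n(c_N)=\sum_{j=n+1}^N\frac2j\,Q_j(c_N)\ge1.21\,\alpha\,\frac{N-n}k .
\]

(v) Put $b=b_k$ and $\Delta=c_k-c_{n-1}$. Condition on $x_1$ and $S$. The other $n-1$ errors are then iid normal variables truncated below at $x_1$. Consider the window
\[
\mathcal J=(x_1+c_{n-1}S,\ x_1+c_kS].
\]
Let $p$ be the conditional probability that one such error falls in $\mathcal J$, and $q$ the probability that it falls above $\mathcal J$.

We first bound $\Delta$. The event $\{|x_1+b|\le1/b,\ |S-1|\le1/b^2\}$ has probability bounded away from zero. On it, \eqref{eq:cn} shows that both endpoints of $\mathcal J$ are $b+O(1/b)$. Thus $(n-1)p\ge\kappa b\Delta$ and $p+q\le C/n$ there. Consequently,
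\[
\kappa b\Delta\le\E\big[(n-1)p(1-p-q)^{n-2}\big]\le T_n(c_{n-1})-T_n(c_k)\le C\,\frac{k-n}k,
\]
where the last inequality uses \eqref{eq:exch} and $n<k$.

Next let $\rho=\int_{\mathcal J}\phi(y)/\bar\Phi(y)\d y$, so that $p=q(e^\rho-1)$. The conditional probability that at least two errors lie in $\mathcal J$ and none lies above it is at most
\[
\min\{1,\ n^2p^2(1-q)^{n-3}\}\le\min\{1,\ C(e^\rho-1)^2\}\le C\rho^2 .
\]
Here we used that $n^2q^2(1-q)^{n-3}$ is bounded. Also $\rho\le\Delta S(1+|x_1|+c_kS)$. Since $\E[x_1^2]=O(b^2)$, $c_k=O(b)$ and $\E[S^4]\le3$, we obtain $\E[\rho^2]\le C(b\Delta)^2$. By symmetry,
\[
\p(M_n\ge2,\ W_n\le c_kS)\le C(b\Delta)^2\le C\Big(\frac{k-n}k\Big)^2 ,
\]
which proves (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}]
Let $n=|G|\ge2$ and $m=k-n$. By translation, assume that the mean of $G$ is zero. For a set $J$ of $v$ indices outside $G$, let $\mathcal C_J$ be the event that $W_G>c_{n+v}S$ and all $Y_l$, $l\in J$, lie between the extremes of $G$. We first show that
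\begin{equation}\label{eq:and}
\p(\mathcal C_J)\le\alpha\pi_v .
\end{equation}
The argument is a version of the inequality of \citet{A55}. Fix $S=s$ and distinct $i,j\in G$, and consider the convex set
\[
\{y\in\R^{G\cup J}:\ y_j-y_i>c_{n+v}s,\ \ y_i\le y_l\le y_j\text{ for all }l\}.
\]
By Pr\'ekopa's theorem, its probability is log-concave in $(\mu_l)_{l\in J}$. Negating all coordinates and exchanging $i$ with $j$ preserves the set and negates these means. The probability is therefore also even, and so it is largest when the means are zero. In that case, averaging over $S$ gives $\alpha/((n+v)(n+v-1))$ by exchangeability. Summing over $(i,j)$ proves \eqref{eq:and}.

Suppose $V_G>0$, and let $u$ be the number of outside observations between the extremes of $G$. By Lemma~\ref{lem:sc}, $R\ge m+1-u$, and $\mathcal C_J$ occurs for every subset $J$ of these $u$ observations. Since $\binom uv/\binom mv=\binom{m-v}{m-u}/\binom mu$ for $v\le u$, we have $\sum_{v=0}^u\binom uv/\binom mv=(m+1)/(m+1-u)$. Hence, on every outcome,
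\[
\frac{\id_{\{V_G>0\}}}{R\vee1}\le\frac1{m+1}\sum_{v=0}^m\binom mv^{-1}\sum_{|J|=v}\id_{\mathcal C_J}.
\]
By \eqref{eq:and} and \eqref{eq:tele}, the right side has expectation at most $\alpha n/k$.

If no three means are equal, then $V_G\le1$ for every class, and summing over classes gives $\FDR\le\alpha$. If $k\le4$ and three means are equal, only one class has two or more members, and \eqref{eq:sum} applies.
\end{proof}

\end{document}
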